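\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Real Matrices of Large Rank and the Crossing of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spaces of matrices, low-rank recovery, eigenvalue crossing, Euler class, Gysin map, residue}
\subjclass{15A03, 15A18, 55N22, 55S91}

\begin{abstract}
Let $0\leqslant r<a\leqslant b$. A linear space of complex $b\times a$ matrices with no nonzero member of rank at most $r$ has dimension at most $(a-r)(b-r)$. Real spaces can be larger. We prove that the excess is at most $100\min(r,a-r)\log_2 b$. It follows that recovering real $n\times n$ matrices of rank at most $r$ takes $4nr-4r^2-O(r\log n)$ linear measurements. We also prove that every space of real symmetric $n\times n$ matrices of dimension at least $\binom{q+1}{2}+O(q\log n)$ has a nonzero member with an eigenvalue of multiplicity at least $q$, and we give a Hermitian analogue. The proofs turn the existence of an equivariant map into a divisibility relation between Euler classes, and test that relation with a residue.
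\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $0\leqslant r<a\leqslant b$ be integers. Write $\ell(a,b,r)$ for the largest dimension of a linear subspace of $\Hom(\R^a,\R^b)$ whose nonzero members all have rank greater than $r$. Over $\C$ the corresponding number is $(a-r)(b-r)$, the codimension of the determinantal variety. Over a finite field it is $(a-r)b$; see Roth \cite{Roth}. The real number lies between these two, and finding it is an old problem. We solve it up to a logarithmic error, for all values of the parameters. All logarithms are to base $2$.

\begin{theorem*}\label{IntroRank} We have
\[
(a-r)(b-r)\leqslant \ell(a,b,r)\leqslant (a-r)(b-r)+100\min(r,a-r)\log b .
\]
\end{theorem*}

Thus $\ell(a,b,r)$ is asymptotic to its complex value whenever $(b-r)/\log b\to\infty$. The codimension $ab-\ell(a,b,r)$ is asymptotic to $r(a+b-r)$ as $b\to\infty$, uniformly in $a$ and $r\geqslant1$. A logarithm is unavoidable: by Adams, Lax and Phillips \cite{ALP}, $\ell(n,n,n-1)$ is the Radon--Hurwitz number $\rho(n)$, and $\rho(2^k)\geqslant 2k$.

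When $r=1$ or $r=a-1$ the problem concerns nonsingular bilinear maps. There Astey \cite{Astey} and Davis \cite{Davis} obtained obstructions with logarithmic error from complex cobordism. For other ranks the real and complex answers agree when the determinantal variety has odd degree. We refer to Rees \cite{Rees}, Falikman, Friedland and Loewy \cite{FFL}, and Friedland and Libgober \cite{FL} for this criterion and for further special cases. We know of no earlier bound that is asymptotically sharp for general parameters.

A linear map is injective on matrices of rank at most $r$ exactly when its kernel has no nonzero member of rank at most $2r$. Eldar, Needell and Plan \cite{ENP} showed that $4nr-4r^2$ measurements suffice for $n\times n$ matrices, and raised the question of whether that many are needed. Xu \cite{Xu} proved that they are needed over $\C$, and over $\R$ for special sizes such as $n=2^k+r$. He also found that eleven real measurements suffice when $n=4$ and $r=1$. The next result limits the possible saving in every case.

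\begin{theorem*}\label{IntroRecovery} Let $2\leqslant 2r<a\leqslant b$. The least $N$ for which some linear map $\Hom(\R^a,\R^b)\to\R^N$ is injective on matrices of rank at most $r$ satisfies
\[
2r(a+b-2r)-2r(\log b+4)\leqslant N\leqslant 2r(a+b-2r).
\]
\end{theorem*}

For self-adjoint matrices of low rank, bounds of this kind can be drawn from non-embedding theorems for Grassmannians; see Heinosaari, Mazzarella and Wolf \cite{HMW}. Our interest in the self-adjoint case lies at the other end of the range. For $2\leqslant q\leqslant n$, let $c_\R(n,q)$ be the largest dimension of a space of real symmetric $n\times n$ matrices in which no nonzero member has an eigenvalue of multiplicity at least $q$. Define $c_\C(n,q)$ in the same way for real spaces of Hermitian matrices.

Following Lax \cite{Lax}, the case $q=2$ was treated by Friedland, Robbin and Sylvester \cite{FRS}. For general $q<n$, Friedland and Loewy \cite{FLo} proved that $c_\R(n,q)<(q-1)(2n-q+2)/2$, a bound that is linear in $n$. The value $\binom{q+1}{2}-1$ was obtained in \cite{FFL} for an infinite sequence of $n$.

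\begin{theorem*}\label{IntroCrossing} For all $2\leqslant q\leqslant n$ we have
\begin{gather*}
\binom{q+1}{2}-1\leqslant c_\R(n,q)\leqslant\binom{q+1}{2}-1+(q+2)(\log(n+1)+3),\\
q^2-1\leqslant c_\C(n,q)\leqslant q^2+2q\log(2n).
\end{gather*}
If $n$ is a power of two, then both numbers are at least $2\log n-2$.
\end{theorem*}

These bounds are asymptotically sharp when $q/\log n\to\infty$. For fixed $q$ they give the correct maximal order of growth in $n$. We do not determine exact values, and we do not know whether the coefficient of $\log n$ must grow with $q$.

The method has a parallel in Ullman's work on the Miller splitting \cite[Section 5]{Ullman}. He obstructs a splitting of his tower over the space of isometries by writing an equivariant Gysin map as a residue, extending a formula of Quillen \cite{Quillen}. The obstruction vanishes only if the $K$--theory polynomial of one representation divides that of the other. We work with products of spheres, where divisibility becomes membership in an ideal, and follow him in writing Gysin maps as residues. The resulting residues are degrees of complex determinantal varieties. These are often even, and then the odd degree criterion says nothing. In our setting each factor of $2$ costs only a bounded number of dimensions, and there are few such factors.

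Two further ingredients have precedents. Passing to Pontryagin classes halves the size of a real problem, as in real Schubert calculus \cite{FM}. To handle odd ranks we work at chromatic height two, as in \cite{Astey,Davis}, though we use Drinfeld's level structures to do so.

Section~\ref{Conventions} fixes the cohomology theories and proves three algebraic lemmas. Section~\ref{Gysin} evaluates the residues and establishes the obstruction. Theorems~\ref{IntroRank} and~\ref{IntroRecovery} are proved in Section~\ref{Rank}, and Theorem~\ref{IntroCrossing} in Section~\ref{Selfadjoint}.

\section{Conventions}\label{Conventions}

We write $\nu$ for the $2$--adic valuation, $S(V)$ for the unit sphere of $V$, and $nV$ for a sum of $n$ copies of $V$. The notation $f\doteq g$ means that $f$ is a unit multiple of $g$. We put $\Delta(t)=\prod_{i<j}(t_j-t_i)$.

We use two even periodic commutative ring spectra $E$. Each has a formal group law $+_F$ over $E_0=\pi_0E$, and with each we associate a regular local ring $D$.
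\begin{itemize}
\item \emph{Height one.} Here $E$ is $2$--complete $K$--theory, and a line $L$ has Euler class $L-1$. We take $D=\Z_2$ and $x=-2$. Then $D$ is a quotient of $E_0[[x]]$ in which $[2](x)=0$.
\item \emph{Height two.} Here $E$ is the Morava $E$--theory of a formal group of height two over $\overline{\mathbb F}_2$, which is a commutative ring spectrum by \cite{GH}. We take $D$ to be the ring classifying Drinfeld bases $(x,y)$ of the $2$--torsion. It is a quotient of $E_0[[x,y]]$. By \cite[Proposition 4.3]{Drinfeld} it is a regular local ring of dimension two with parameters $x,y$. Putting $w=x+_Fy$, we have $[2](X)\doteq X(X-x)(X-y)(X-w)$ in $D[[X]]$.
\end{itemize}
At height two, let $\mathfrak m$ be the maximal ideal of $D$ and let $\ord$ be the $\mathfrak m$--adic order. Comparing linear terms gives
\begin{equation}\label{two}
2\doteq xyw .
\end{equation}
So $\ord(2)=3$, and the prime $x$ divides $2$ exactly once. Any two of $x,y,w$ are parameters, and the third is congruent to their sum modulo $\mathfrak m^2$.

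Fix $m\geqslant0$. At height two, let $\T$ be a torus with basic characters $\xi,\eta,L_1,\ldots,L_m$, whose Euler classes are $x,y,z_1,\ldots,z_m$. Let $G\leqslant\T$ be the subgroup on which $\xi^2=\eta^2=1$. At height one we omit $\eta$ and $y$. A complex representation $V$ of $\T$ then has an Euler class
\[
e(V)\in D[[z]]:=D[[z_1,\ldots,z_m]].
\]
A real vector space of dimension $2n$ on which $G$ acts through the sign $\xi$ is identified with $n\xi$, and similarly for $\eta$ and $\xi\eta$.

\subsection{Technical results}

The number of plane partitions in an $m\times u\times v$ box is given by MacMahon's formula \cite[I.5]{Macdonald}. The degree of the variety of complex symmetric $n\times n$ matrices of corank at least $q$ is given in \cite{HT}. These numbers are, respectively,
\[
P(m,u,v)=\prod_{i=1}^m\frac{\binom{u+v+i-1}{u}}{\binom{u+i-1}{u}},
\qquad
\delta(n,q)=\prod_{i=0}^{q-1}\frac{\binom{n+i}{q-i}}{\binom{2i+1}{i}}.
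\]
The second formula also gives $\delta(n,n)=1$.

\begin{lemma}\label{valuations} For $m,q\geqslant1$ we have $\nu P(m,u,v)\leqslant m\log(m+u+v)$ and $\nu\delta(n,q)\leqslant q\log(2n)$.
\end{lemma}
\begin{proof} By Kummer's theorem, $\nu\binom nk\leqslant\log n$ for $0\leqslant k\leqslant n$ and $n\geqslant1$. Apply this to each numerator.
\end{proof}

\begin{lemma}\label{powers} Work at height two, and let $x_1,x_2,x_3$ be $x,y,w$ in some order. Let $g\in D$ be nonzero. Let $S$ be a power of two and let $n_1,n_2\geqslant S$ be integers with
\[
S>\ord(g)+3\log(n_1+n_2).
\]
If $j\geqslant0$ and $gx_3^{\,j}\in(x_1^{n_1},x_2^{n_2})$, then $j>n_1+n_2-4S$.
\end{lemma}
\begin{proof} Write $S=2^s$, and note that $s\geqslant1$. Put
\[
k_i=S(\lfloor n_i/S\rfloor-1),\qquad M=k_1+k_2,\qquad I=(x_1^{k_1+S},x_2^{k_2+S}).
\]
Then $M>n_1+n_2-4S$ and $I\supseteq(x_1^{n_1},x_2^{n_2})$. It therefore suffices to show that $gx_3^M\notin I$.

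Let $v=\nu\binom M{k_1}$, so that $\ord(g)+3v<S$. Write $x_3=x_1+x_2+\zeta$ with $\zeta\in\mathfrak m^2$, and consider a term
\[
\frac{M!}{i_1!\,i_2!\,i_3!}\,x_1^{i_1}x_2^{i_2}\zeta^{i_3}
\]
of $x_3^M$. It lies in $I$ unless $i_1<k_1+S$ and $i_2<k_2+S$, so assume these inequalities. If $i_3\geqslant S$, then the term has order at least $M+S>M+3v$.

If $i_3<S$, we use Legendre's formula. The valuation of the coefficient is
\[
\sum_{h\geqslant1}\bigl(\lfloor M/2^h\rfloor-\lfloor i_1/2^h\rfloor-\lfloor i_2/2^h\rfloor-\lfloor i_3/2^h\rfloor\bigr).
\]
Compare each summand with its value at $(i_1,i_2,i_3)=(k_1,k_2,0)$. For $h<s$ that value is zero, and every summand is nonnegative. For $h\geqslant s$ we have $\lfloor i_1/2^h\rfloor\leqslant\lfloor k_1/2^h\rfloor$, $\lfloor i_2/2^h\rfloor\leqslant\lfloor k_2/2^h\rfloor$ and $\lfloor i_3/2^h\rfloor=0$. So no summand is smaller. Equality at $h=s$ forces $i_1\geqslant k_1$ and $i_2\geqslant k_2$, and hence $(i_1,i_2,i_3)=(k_1,k_2,0)$. Every other coefficient therefore has valuation greater than $v$. We conclude that
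\[
x_3^M\equiv\binom M{k_1}x_1^{k_1}x_2^{k_2}\pmod{I+\mathfrak m^{M+3v+1}}.
\]

Suppose that $gx_3^M\in I$. Then the initial form of $g\binom M{k_1}x_1^{k_1}x_2^{k_2}$ lies in the initial ideal of $I$ in $\operatorname{gr}D=\overline{\mathbb F}_2[x_1,x_2]$. That ideal is $(x_1^{k_1+S},x_2^{k_2+S})$, because these two forms are a regular sequence. But our initial form is $x_1^{k_1}x_2^{k_2}$ times a nonzero form of degree $\ord(g)+3v<S$. This is a contradiction.
\end{proof}

At either height, put $\bar z=[-1](z)$ and $t(z)=z\bar z$, so that $t(z)\doteq z^2$. We abbreviate $t(z_i)$ to $t_i$.

\begin{lemma}\label{pontryagin} The following statements hold.
\begin{enumerate}
\item $t(z)-t(z')\doteq(z-_Fz')(z+_Fz')$.
\item In $D[[z]]$ we have $(z_i+_Fx)^2\doteq(x-_Fz_i)^2\doteq t_i-x^2$, and likewise for $y$.
\item $E_0[[z]]$ is free on $1,z$ over $E_0[[t]]$, and $[2](z)\doteq2z-p(t)$ for some $p\in E_0[[t]]$.
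\end{enumerate}
\end{lemma}
\begin{proof} By Weierstrass preparation, $t(z)-t(z')$ is a unit times a monic quadratic in $z$ over the domain $E_0[[z']]$. It vanishes at the distinct points $z'$ and $\bar z'$. Since $z-z'\doteq z-_Fz'$ and $z-\bar z'\doteq z+_Fz'$, we obtain (1). Putting $z'=x$ and using $\bar x=x$ gives (2).

For (3), apply preparation to $t(X)-t$ over $E_0[[t]]$. This gives the basis, and a monic quadratic with roots $z$ and $\bar z$. Hence $p=z+\bar z$ lies in $E_0[[t]]$, and $[2](z)=z-_F\bar z\doteq z-\bar z=2z-p$.
\end{proof}

\section{Gysin maps and residues}\label{Gysin}

\begin{definition} Let $A\geqslant\max(m,1)$. For a power series $f$ in $t_1,\ldots,t_m$, put
\[
\res_A(f)=\operatorname{Res}\frac{f(t)\,\Delta(t)\prod_i t_i^{i-1}}{t_1^A\cdots t_m^A}\,dt_1\cdots dt_m .
\]
This is the coefficient of $(t_1\cdots t_m)^{A-1}$ in the numerator.
\end{definition}

Only the part of $f$ of degree $m(A-m)$ contributes. On symmetric series, $\res_A$ is, up to sign, the Gysin map of the Grassmannian $G_m(\C^A)$ in ordinary cohomology. Here the $t_i$ are the Chern roots of the dual of the tautological bundle $T$. Indeed, the residue formula applies to each factor of $(\C P^{A-1})^m$, the manifold of orthogonal $m$--tuples of lines has class $\pm\Delta(t)$, and $\prod t_i^{i-1}$ integrates to $\pm1$ along its fibres over the Grassmannian.

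\begin{lemma}\label{rectangular} Let $\varepsilon\in\{0,1\}$ and let $B$ be an integer. Put $\Pi=P(m,A-m,B-A+m)$ if $B\geqslant A-m$, and $\Pi=P(m,A-m,-B-m)$ if $B\leqslant-m$. In either case, over $\Z[\tau^{\pm1},\upsilon]$ we have
\[
\res_A\Bigl(\prod_i(t_i-\tau)^B(t_i-\upsilon)^\varepsilon\Bigr)=\tau^{m(B-A+m)}J(\tau,\upsilon).
\]
Here $J$ is a homogeneous integer polynomial of degree $\varepsilon m$ in which $\upsilon^{\varepsilon m}$ has coefficient $\pm\Pi$.
\end{lemma}
\begin{proof} Write $(t-\tau)^B(t-\upsilon)^\varepsilon=\sum c_kt^k$. Expanding the Vandermonde determinant shows that the residue is $\det(c_{A-1-i-j})_{0\leqslant i,j<m}$. For $\varepsilon=0$ and $\varepsilon=1$ we have, respectively,
\[
c_k=(-\tau)^{B-k}\binom Bk,\qquad
c_k=-(-\tau)^{B-k}\left(\binom B{k-1}\tau+\binom Bk\upsilon\right).
\]
The factors $\tau^{B-k}$ contribute $\tau^{m(B-A+m)}$ to every term of the determinant. After reversing the columns, the coefficient in question is $\pm\det\binom B{A-m-i+j}$.

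We apply the Jacobi--Trudi identities \cite[I.3]{Macdonald}. For $B\geqslant A-m$ this determinant is the Schur function of the rectangle with $A-m$ rows and $m$ columns, evaluated at $B$ ones. For $B\leqslant-m$ it is, up to sign, that of the transposed rectangle evaluated at $-B$ ones. These values count the stated plane partitions.
\end{proof}

\begin{lemma}\label{symmetric} Let $1\leqslant m\leqslant A$ and let $c$ be a nonzero rational number. Then
\[
\res_A\left(\frac{\prod_i(c+t_i)^A}{\prod_{i<j}(c+t_i+t_j)}\right)=\pm c^{m(m+1)/2}\,\delta(A,m).
\]
\end{lemma}
\begin{proof} Rescaling the variables produces the power of $c$, since $mA-\binom m2-m(A-m)=m(m+1)/2$. So let $c=1$. The series is then the total Chern class of the kernel $H$ of the antisymmetrization map $\Hom(T,(\C^A)^*)\to\Lambda^2T^*$ over $G_m(\C^A)$. If $m=A$ the residue is $\pm1$, so assume $m<A$.

Let $\mathbb P$ be the projective space of symmetric forms on $\C^A$. Restricting a form to $T\times\C^A$ gives a transverse section of $\mathcal O(1)\otimes H$ over $\mathbb P\times G_m(\C^A)$. Its zero set maps birationally onto the variety of forms of corank at least $m$. Pushing the top Chern class forward to $\mathbb P$ shows that this variety has degree $\int c_{m(A-m)}(H)$, as required.
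\end{proof}

\subsection{An obstruction to equivariant maps}

The next result is our several-variable counterpart of the divisibility criterion in \cite[Section 5.1]{Ullman}.

\begin{proposition}\label{obstruction} Work at either height. Let $V_1,\ldots,V_l$ and $W$ be complex representations of $\T$. Suppose that $e(V_1),\ldots,e(V_l)$ is a regular sequence in the maximal ideal of $D[[z]]$. If there is a $G$--map $\prod S(V_i)\to W$ with no zeros, then
\[
e(W)\in(e(V_1),\ldots,e(V_l))\subseteq D[[z]].
\]
\end{proposition}
\begin{proof} Let $R=F(B\T_+,E)$. This is a commutative ring spectrum with homotopy in even degrees, and $R_0=\pi_0R$ is a regular local ring that surjects onto $D[[z]]$. Let $I\subseteq R_0$ be the preimage of $(e(V_1),\ldots,e(V_l))$. The kernel of a surjection of regular local rings is generated by a regular sequence. Hence $I$ is generated by a regular sequence $f_1,\ldots,f_n$.

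In the category of $R$--modules \cite{EKMM}, form
\[
K=R/f_1\wedge_R\cdots\wedge_RR/f_n,
\]
so that $\pi_0K=R_0/I$. Since $\pi_1(R/f_i)=0$, a self-map of $R/f_i$ is determined by its restriction to $R$. Multiplication by $f_i$ is therefore null on $R/f_i$. It follows that every element of $I$ acts as zero on $K$.

For a $\T$--space $Y$, put
\[
K^*(Y)=\pi_{-*}\bigl(F((Y_{h\T})_+,E)\wedge_RK\bigr).
\]
For a complex representation $V$, the Thom isomorphism gives a Gysin sequence
\[
K^*(Y)\xrightarrow{\,e(V)\,}K^*(Y)\longrightarrow K^*(Y\times S(V)).
\]
If the Euler class of $V$ lies in $I$, then the second map is injective.

Now $\T/G$ is $S(\xi^2)\times S(\eta^2)$, or $S(\xi^2)$ at height one. The Euler classes $[2](x)$ and $[2](y)$ lie in $I$. Taking $Y=\T/G\times\prod S(V_i)$ and adding one sphere at a time, we see that $R_0/I=K^0(\mathrm{pt})$ injects into $K^0(Y)$. The given $G$--map induces a $\T$--map $Y\to S(W)$. So the Euler class of $W$ vanishes in $E^0(Y_{h\T})$, and hence in $K^0(Y)$. It therefore lies in $I$.
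\end{proof}

We next describe real frames by equations on a product of spheres. Let $f\cdot f'$ be the standard complex bilinear form on $\C^{2A}$. Define
\begin{gather*}
X_A=\prod_{i=1}^mS(2A\,L_i),\qquad
\Phi=\bigoplus_{i\leqslant j}L_iL_j\oplus\bigoplus_{i<j}L_i^{-1}L_j,\\
\phi\colon X_A\to\Phi,\qquad
\phi(f_1,\ldots,f_m)=\bigl((f_i\cdot f_j)_{i\leqslant j},(\bar f_i\cdot f_j)_{i<j}\bigr).
\end{gather*}
The map $\phi$ is equivariant. It vanishes exactly when the $2m$ vectors $\sqrt2\operatorname{Re}f_i$ and $\sqrt2\operatorname{Im}f_i$ are orthonormal in $\R^{2A}$. Put $Q=D[[z]]/(z_1^{2A},\ldots,z_m^{2A})$.

\begin{lemma}\label{gysinmap} There is a $D$--linear map $\gamma\colon Q\to D$, extending to $Q[1/x]\to D[1/x]$, such that
\[
\gamma\bigl(e(\Phi)f(t)\bigr)=2^m\res_A(f)
\]
for every power series $f$ in $t_1,\ldots,t_m$ with coefficients in $D[1/x]$.
\end{lemma}
\begin{proof} By Lemma~\ref{pontryagin} there is a unit $u$ with $u\,e(\Phi)=\Delta(t)\prod_i(2z_i-p(t_i))$. The same lemma shows that $Q$ is free over $D[t]/(t_1^A,\ldots,t_m^A)$ on the square-free monomials in the $z_i$. To define $\gamma$, multiply by $u\prod t_i^{i-1}$, take the coefficient of $z_1\cdots z_m$ in this basis, and then take the coefficient of $(t_1\cdots t_m)^{A-1}$. The formula follows because $z_1\cdots z_m$ has coefficient $2^m$ in $\prod(2z_i-p(t_i))$.
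\end{proof}

\section{Spaces of matrices of large rank}\label{Rank}

The matrices of rank at most $r$ form an algebraic cone of codimension $(a-r)(b-r)$. A generic subspace of that dimension meets the cone only at zero, which gives the lower bound in Theorem~\ref{IntroRank}. The upper bound is trivial for $r=0$.

For the rest of this section let $1\leqslant r<a\leqslant b$, and work at height two. Put
\[
q=a-r,\qquad \lambda=\log b\geqslant1,\qquad A=\lfloor a/2\rfloor .
\]
Fix a subspace $U\subseteq\Hom(\R^a,\R^b)$ of dimension $d=\ell(a,b,r)$ with no nonzero member of rank at most $r$. We bound $d$ twice, first using kernels and then using images.

In both arguments Lemma~\ref{rectangular} will supply a polynomial $J$ and an integer $\Pi$, and Lemma~\ref{valuations} will give $\nu\Pi\leqslant m\lambda$. We put $g=2^mJ(x^2,y^2)\in D$. If $\varepsilon=0$, then $g=\pm2^m\Pi$. By \eqref{two},
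\begin{equation}\label{geven}
\text{the exponent of the prime $x$ in $g$ is at most } m+m\lambda\qquad(\varepsilon=0).
\end{equation}
If $\varepsilon=1$, write $J=2^cJ'$ with $J'$ nonzero modulo $2$. Then $c\leqslant\nu\Pi$, and $J'(x^2,y^2)$ has order exactly $2m$. So $g\neq0$ and
\begin{equation}\label{godd}
\ord(g)\leqslant 3m+3m\lambda+2m\leqslant8m\lambda\qquad(\varepsilon=1).
\end{equation}

\subsection{The bound from kernels}

\begin{proposition}\label{kernels} If $q$ is even, then $d\leqslant q(b-r)+q(\lambda+4)$. If $q$ is odd, then $d\leqslant q(b-r)+100q\lambda$.
\end{proposition}
\begin{proof} We may assume $d\geqslant2$. Write $q=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $B=\lceil b/2\rceil$ and $d'=\lfloor d/2\rfloor$. Note that $m\leqslant A\leqslant B$ and $B+m\leqslant b$. By restricting the source and enlarging the target, regard members of $U$ as maps $\R^{2A}\to\R^{2B}$. The kernel of a nonzero member still has dimension less than $q$.

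Let $G$ act on $U$ through $\xi$, so that $d'\xi\subseteq U$. For $\alpha\in S(d'\xi)$ and $f\in X_A$, consider
\[
\bigl(\phi(f),(\alpha f_i)_i\bigr)\in\Phi\oplus\bigoplus_i2B\,\xi L_i .
\]
If $\varepsilon=1$, add a variable $f_0\in S(\R^{2A})=S(A\eta)$ and the further components
\[
\bigl((f_i\cdot f_0)_i,\ \alpha f_0\bigr)\in\bigoplus_i\eta L_i\oplus B\,\xi\eta .
\]
This defines a $G$--map to a representation $W$. A zero would give $q$ nonzero orthogonal vectors in the kernel of $\alpha$, so there are none.

By Proposition~\ref{obstruction}, the image of $e(W)$ in $Q$ lies in $(x^{d'},\varepsilon y^A)Q$. By Lemma~\ref{pontryagin},
\[
e(W)\prod_i(z_i+_Fy)^\varepsilon\doteq e(\Phi)\,w^{\varepsilon B}\prod_i(t_i-x^2)^B(t_i-y^2)^\varepsilon .
\]
Apply $\gamma$ to the right side and use Lemma~\ref{rectangular}. We obtain
\begin{equation}\label{kernelrelation}
g\,x^hw^{\varepsilon B}\in(x^{d'},\varepsilon y^A)\subseteq D,\qquad h=2m(B-A+m).
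\end{equation}
Here $\Pi=P(m,A-m,B-A+m)$, so $\nu\Pi\leqslant m\lambda$.

Suppose that $\varepsilon=0$. Then \eqref{geven} and \eqref{kernelrelation} give $d'\leqslant h+m+m\lambda$. Since $2B-2A\leqslant b-a+2$, we have $2h\leqslant q(b-r+2)$. Hence
\[
d\leqslant2d'+1\leqslant q(b-r)+3q+q\lambda+1,
\]
which proves the first claim.

Suppose that $\varepsilon=1$, and choose a power of two $S$ with $6q\lambda<S\leqslant12q\lambda$. First assume $A\geqslant S$. We claim that
\[
d'-h<B-A+4S .
\]
This is clear if $d'-h<S$. Otherwise we cancel $x^h$ in \eqref{kernelrelation}, as we may because $y^A,x$ is a regular sequence. This gives $gw^B\in(x^{d'-h},y^A)$. We have $d'-h+A\leqslant b^2$, so \eqref{godd} gives
\[
\ord(g)+3\log(d'-h+A)\leqslant4(q-1)\lambda+6\lambda<S .
\]
The claim now follows from Lemma~\ref{powers}. Since $2h\leqslant(q-1)(b-r+1)$ and $2(B-A)\leqslant b-r+1$, we conclude that
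\[
d\leqslant q(b-r+1)+8S+1\leqslant q(b-r)+98q\lambda .
\]

Finally assume $A<S$, so that $r\leqslant2A<24q\lambda$. The members of $U$ with zero first column form a subspace of codimension at most $b$. This subspace is zero if $q=1$. Otherwise its dimension is at most $\ell(a-1,b,r)$, to which the even case applies. In both cases
\[
d\leqslant b+(q-1)(b-r)+5q\lambda=q(b-r)+r+5q\lambda\leqslant q(b-r)+29q\lambda.\qedhere
\]
\end{proof}

\subsection{The bound from images}

\begin{proposition}\label{images} If $r$ is even, then $d\leqslant q(b-r)+r(\lambda+4)$. If $r$ is odd, then $d\leqslant q(b-r)+100r\lambda$.
\end{proposition}
\begin{proof} Let $N=ab-d$. Since $ab-q(b-r)=r(a+b-r)$, we seek a lower bound for $N$. Write $r=2m+\varepsilon$, and now put $B=\lfloor b/2\rfloor$ and $N'=\lceil N/2\rceil$. Note that $m\leqslant A\leqslant B$ and $A+B\leqslant b$. Choose a linear map $M\colon\Hom(\R^a,\R^b)\to\R^{2N'}$ with kernel $U$, and restrict it to the submatrices $\Hom(\R^{2A},\R^{2B})$.

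Let
\[
V=\bigoplus_i2B\,\xi L_i^{-1}\oplus\varepsilon B\,\xi\eta .
\]
A point of $V$ consists of vectors $u_1,\ldots,u_m\in\C^{2B}$, together with $u_0\in\R^{2B}$ if $\varepsilon=1$. Take $u\in S(V)$ and $f\in X_A$, and also $f_0\in S(A\eta)$ if $\varepsilon=1$. Form the matrix
\[
\alpha=\sum_{i=1}^m\operatorname{Re}(u_if_i^{\mathsf T})+\varepsilon\,u_0f_0^{\mathsf T}.
\]
It has rank at most $r$, and $G$ acts on it through $\xi$. Consider the $G$--map
\[
\bigl(\phi(f),\ \varepsilon(f_i\cdot f_0)_i,\ M\alpha\bigr)\in W:=\Phi\oplus\varepsilon\bigoplus_i\eta L_i\oplus N'\xi .
\]
Where the first two components vanish, the real vectors coming from the $f_i$ are nonzero and orthogonal. Then $\alpha\neq0$, and so $M\alpha\neq0$. Hence the map has no zeros.

We have $e(V)\doteq w^{\varepsilon B}\prod(t_i-x^2)^B$. If $\varepsilon=0$, then the $m+1$ elements $z_i^{2A},e(V)$ generate an ideal with radical $(z_1,\ldots,z_m,x)$. If $\varepsilon=1$, then the $m+2$ elements $z_i^{2A},y^A,e(V)$ generate an ideal whose radical is maximal. In both cases they form a regular sequence. Proposition~\ref{obstruction} and Lemma~\ref{pontryagin} now give
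\[
e(\Phi)\,x^{N'}\prod_i(t_i-y^2)^\varepsilon\in\Bigl(w^{\varepsilon B}\prod_i(t_i-x^2)^B,\ \varepsilon y^A\Bigr)Q .
\]
Each $t_i-x^2$ is invertible in $Q[1/x]$, because $t_i$ is nilpotent there. Divide by $\prod(t_i-x^2)^B$, apply $\gamma$, and use Lemma~\ref{rectangular} with exponent $-B$. We obtain
\begin{equation}\label{imagerelation}
g\,x^{N'-h}\in w^{\varepsilon B}D+\varepsilon y^AD[1/x],\qquad h=2m(A+B-m).
\end{equation}
Here $\Pi=P(m,A-m,B-m)$, so again $\nu\Pi\leqslant m\lambda$.

Suppose that $\varepsilon=0$. Then $gx^{N'-h}\in D$, and \eqref{geven} gives $N'\geqslant h-m-m\lambda$. Since $2h\geqslant r(a+b-r-2)$, we find that
\[
N\geqslant2N'-1\geqslant r(a+b-r)-r(\lambda+4).
\]

Suppose that $\varepsilon=1$, and choose a power of two $S$ with $6r\lambda<S\leqslant12r\lambda$. First assume $A\geqslant2S$, and put $j=\max(N'-h,0)$. We have $y^AD[1/x]\cap D=y^AD$, so \eqref{imagerelation} implies that $gx^j\in(w^B,y^A)$. By \eqref{godd},
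\[
\ord(g)+3\log(A+B)\leqslant4(r-1)\lambda+3\lambda<S .
\]
Lemma~\ref{powers} gives $j>A+B-4S\geqslant0$, and hence $N'>h+A+B-4S$. Since $2h\geqslant(r-1)(a+b-r-1)$ and $2(A+B)\geqslant a+b-r-1$, we conclude that
\[
N\geqslant r(a+b-r-1)-8S\geqslant r(a+b-r)-97r\lambda .
\]

Finally assume $A<2S$, so that $q\leqslant2A<48r\lambda$. Deleting the first column is injective on $U$, and it lowers ranks by at most one. Hence $d\leqslant\ell(a-1,b,r-1)$. By the even case, or trivially if $r=1$, we get
\[
d\leqslant q(b-r+1)+5r\lambda\leqslant q(b-r)+53r\lambda.\qedhere
\]
\end{proof}

Propositions~\ref{kernels} and~\ref{images} together prove Theorem~\ref{IntroRank}. The number in Theorem~\ref{IntroRecovery} is $ab-\ell(a,b,2r)$. That theorem therefore follows from the generic lower bound for $\ell$ and the even case of Proposition~\ref{images}.

\section{The self-adjoint case}\label{Selfadjoint}

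We now work at height one, so that $D=\Z_2$ and $\xi$ takes the value $-1$. Let $\alpha$ be self-adjoint and let $F$ be a matrix with orthonormal columns. The equations $\alpha F=0$ are not independent, and using them all would lose too many dimensions. We compensate with a skew-adjoint unknown $K$. If $\alpha F=FK$, then $K=F^\dagger\alpha F$ is both self-adjoint and skew-adjoint. Hence
\begin{equation}\label{skew}
\alpha F=FK\quad\Longrightarrow\quad K=0\ \text{ and }\ \alpha F=0 .
\end{equation}

\begin{proposition}\label{hermitian} Let $1\leqslant q\leqslant n$. Let $U$ be a real $d$--dimensional space of Hermitian $n\times n$ matrices with no nonzero member of corank at least $q$. Then
\[
d\leqslant q^2+2\nu\delta(n,q)+1 .
\]
\end{proposition}
\begin{proof} We may assume $d\geqslant1$. Take $m=q$ and $d'=\lfloor(d+q)/2\rfloor$. Let $F$ have columns $f_i\in S(nL_i)$. Let the diagonal torus act on $\mathfrak u(q)$ by $K\mapsto Z^{-1}KZ$, and let $\xi$ act by sign on $U\oplus\mathfrak u(q)$. This representation contains
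\[
V=d'\xi\oplus\bigoplus_{i<j}\xi L_i^{-1}L_j .
\]
For $(\alpha,K)\in S(V)$, consider the $G$--map
\[
\bigl((\bar f_i\cdot f_j)_{i<j},\ \alpha F-FK\bigr)\in W:=\bigoplus_{i<j}L_i^{-1}L_j\oplus\bigoplus_in\,\xi L_i .
\]
At a zero, \eqref{skew} would give $K=0$ and $\alpha F=0$. Then $\alpha$ would be nonzero and of corank at least $q$. So there are no zeros.

The Euler classes are
\[
e(V)\doteq2^{d'}\prod_{i<j}(2+z_i+z_j),\qquad e(W)\doteq\Delta(z)\prod_i(2+z_i)^n .
\]
The sequence $z_1^n,\ldots,z_q^n,e(V)$ is regular. By Proposition~\ref{obstruction}, the class
\[
\Delta(z)\prod_i(2+z_i)^n\Big/\prod_{i<j}(2+z_i+z_j)\in\mathbb Q_2[z]/(z_1^n,\ldots,z_q^n)
\]
has all its coefficients in $2^{d'}\Z_2$. One of these coefficients is the residue of Lemma~\ref{symmetric} with $c=2$. Hence $d'\leqslant q(q+1)/2+\nu\delta(n,q)$. The claim follows because $d+q\leqslant2d'+1$.
\end{proof}

\begin{proposition}\label{realsymmetric} Let $1\leqslant m\leqslant A$. Let $U$ be a $d$--dimensional space of real symmetric $2A\times2A$ matrices with no nonzero member of corank at least $2m$. Then
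\[
d\leqslant\binom{2m+1}{2}+2m+2\nu\delta(A,m)+1 .
\]
\end{proposition}
\begin{proof} We may assume $d\geqslant1$. Put $d'=\lfloor(d+m)/2\rfloor$. For $f\in X_A$, let $F$ be the real matrix with columns $\sqrt2\operatorname{Re}f_i$ and $\sqrt2\operatorname{Im}f_i$. The torus acts on $F$ from the right by block rotations. Let it act on $\mathfrak{so}(2m)$ by conjugation, and let $\xi$ act by sign on $U\oplus\mathfrak{so}(2m)$. By the root decomposition, this representation contains
\[
V=d'\xi\oplus\bigoplus_{i<j}\bigl(\xi L_iL_j\oplus\xi L_i^{-1}L_j\bigr).
\]
For $(\alpha,K)\in S(V)$, the $G$--map
\[
\bigl(\phi(f),\ \alpha F-FK\bigr)\in W:=\Phi\oplus\bigoplus_i2A\,\xi L_i
\]
has no zeros, by \eqref{skew}.

In $K$--theory we have $t_i=2-L_i-L_i^{-1}$, so $(L_iL_j+1)(L_i+L_j)\doteq t_i+t_j-4$. Hence
\[
e(V)\doteq2^{d'}\prod_{i<j}(t_i+t_j-4),\qquad e(W)\doteq e(\Phi)\prod_i(t_i-4)^A .
\]
The sequence $z_1^{2A},\ldots,z_m^{2A},e(V)$ is regular, so Proposition~\ref{obstruction} shows that $e(V)$ divides $e(W)$ in $Q$. Divide by $\prod(t_i+t_j-4)$ in $Q[1/2]$ and apply $\gamma$. Lemma~\ref{symmetric} with $c=-4$ gives
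\[
2^m\,4^{m(m+1)/2}\,\delta(A,m)\in2^{d'}\Z_2 .
\]
Thus $d'\leqslant m^2+2m+\nu\delta(A,m)$. The claim follows because $d+m\leqslant2d'+1$.
\end{proof}

\begin{theorem}\label{corank} Let $1\leqslant q\leqslant n$, and let $U$ be a real space of self-adjoint $n\times n$ matrices with no nonzero member of corank at least $q$. In the real symmetric and Hermitian cases we have, respectively,
\[
\dim U\leqslant\binom{q+1}{2}+(q+2)(\log(n+1)+3),\qquad
\dim U\leqslant q^2+2q\log(2n)+1 .
\]
\end{theorem}
\begin{proof} The Hermitian case follows from Proposition~\ref{hermitian} and Lemma~\ref{valuations}.

In the real case, if $n$ is odd we add a zero row and column, which raises every corank by one. After rounding the corank bound up to an even number, Proposition~\ref{realsymmetric} applies with $2A\leqslant n+1$ and $2m\leqslant q+2$. Now
\[
\binom{2m+1}{2}+2m+1\leqslant\binom{q+1}{2}+3(q+2),
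\]
and Lemma~\ref{valuations} gives $2\nu\delta(A,m)\leqslant(q+2)\log(n+1)$.
\end{proof}

\subsection{The crossing of eigenvalues}

We finish by proving Theorem~\ref{IntroCrossing}. Suppose that no nonzero member of $U$ has an eigenvalue of multiplicity at least $q$. Then the identity matrix $1$ is not in $U$, and no nonzero member of $U\oplus\R1$ has corank at least $q$. Applying Theorem~\ref{corank} to this space gives both upper bounds.

The self-adjoint matrices with an eigenvalue of multiplicity at least $q$ form a semialgebraic cone. Its codimension is $\binom{q+1}{2}-1$ in the real case and $q^2-1$ in the Hermitian case. Generic subspaces of these dimensions give the first two lower bounds.

Finally, let $n=2^{k+1}$. The Radon--Hurwitz construction \cite{ALP} gives a linear family of $2^k\times2^k$ real matrices $C(u)$, for $u\in\R^{\rho(2^k)}$, with $C(u)^{\mathsf T}C(u)=|u|^2\,1$. Put $\Lambda=\operatorname{diag}(1,2,\ldots,2^k)$. The symmetric matrix
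\[
\begin{pmatrix}0&C(u)\Lambda\\ \Lambda C(u)^{\mathsf T}&0\end{pmatrix}
\]
depends linearly on $u$, and its eigenvalues are $\pm j|u|$ for $1\leqslant j\leqslant2^k$. These are distinct when $u\neq0$. Hence $c_\C(n,q)\geqslant c_\R(n,q)\geqslant\rho(2^k)\geqslant2\log n-2$ for every $2\leqslant q\leqslant n$.

\end{document}
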